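\documentclass{elsarticle}
\usepackage{hyperref,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{An Elementary Proof that Finite Non-Solvable Groups admit Oriented Regular Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Spiga proved that a finite non-solvable group always has an oriented regular representation (ORR). Their argument involves a long case analysis, computer calculations and the Classification of Finite Simple Groups. We give a short, self-contained proof that needs none of these. A non-solvable group has a generating set of minimum cardinality $d$ in which the squares of consecutive generators do not commute, and from this set one reads off an ORR of out-valency $2d-1$.
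\end{abstract}
\maketitle

\section{Introduction}

Throughout, groups and digraphs are assumed to be finite. A subset $S$ of a group $G$ determines the \emph{Cayley digraph} $\Cay(G,S)$, whose vertices are the elements of $G$ and whose arcs are the pairs $(x,sx)$ with $x\in G$ and $s\in S$. Right multiplications preserve arcs, so we may regard $G$ as a regular subgroup of $\Aut(\Cay(G,S))$.

When there are no further automorphisms, $\Cay(G,S)$ is a \emph{digraphical regular representation} (DRR) of $G$. Babai~\cite{babai} showed that just five groups have no DRR. The corresponding problem for undirected graphs was settled by work ending with that of Hetzel~\cite{Hetzel} and Godsil~\cite{Godsil}, and tournaments were treated by Babai and Imrich~\cite{BI}. In~\cite[Problem~2.7]{babai}, Babai asked what happens if pairs of opposite arcs are forbidden.

\begin{definition}
An \emph{oriented regular representation} (ORR) of $G$ is a DRR $\Cay(G,S)$ with $S\cap S^{-1}=\emptyset$.
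\end{definition}

Morris and Spiga answered Babai's question for non-solvable groups in~\cite[Theorems~1.3 and~6.2]{MS}. We give a new proof of their theorem, in the following form. Here $d(G)$ is the least number of elements needed to generate $G$.

\begin{theorem}[See Theorem~\ref{mainthm}]\label{intro}
If $G$ is a finite non-solvable group, then $G$ has an ORR of out-valency $2d(G)-1$.
\end{theorem}

The proof in~\cite{MS} looks for an irredundant generating set $a_1,\ldots,a_d$ in which all the $a_i$ and all the $a_{i+1}a_i^{-1}$ have order greater than $2$. Such a set is found by reducing to groups with a unique minimal normal subgroup. This step uses Potter's bound on the number of elements inverted by an automorphism~\cite{Potter} and a generation theorem for almost simple groups~\cite{DVL}, which rests on the Classification of Finite Simple Groups. Passing from the generating set to an ORR then takes several connection sets, and separate analyses of the cases $d(G)=2$, $d(G)=3$ and $d(G)\ge4$, the first two aided by computer.

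The full answer to Babai's question, obtained by Spiga~\cite{Spiga} and by Morris and Spiga~\cite{MS2}, builds on~\cite{MS}. Other constructions are known for particular classes. Verret and Xia~\cite{VX}, also using the Classification, found ORRs of out-valency $2$ for the non-abelian simple groups. Leemann and de la Salle~\cite{LS} found ORRs for groups that are not generalized dihedral and have an element of order at least $(5d(G))^{12}$. We know of no earlier proof for all non-solvable groups that avoids the Classification.

Our proof is shorter because we ask more of the generators, namely that
\[
a_i^2 \text{ and } a_{i+1}^2 \text{ do not commute, for every } i\in\{1,\ldots,d-1\}.
\]
After inverting some generators, this one condition removes the short relations responsible for the cases in~\cite{MS}. It is also easy to arrange, one generator at a time, by an elementary lemma on the squares in a double coset (Lemma~\ref{squares}). The condition and the lemma are the new ingredients.

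Several other ideas are borrowed. The connection set, made of generators and their consecutive quotients, goes back to Babai~\cite{babai} and is used in~\cite[Section~5]{MS}, where irredundancy is likewise used to locate arcs. Lemma~\ref{fixed} is due to Nowitz and Watkins~\cite{NW}, and the calculation in Lemma~\ref{sign} is from~\cite[Lemma~2.4]{MS}. Improving a generating set without changing its size is a familiar device, used in~\cite[Lemma~2.6]{MS} to remove involutions and in~\cite{LS} to obtain rigidity. We prove everything that we use. We do not reprove the results of~\cite{MS} on solvable groups.

Section~\ref{prelim} fixes notation and proves the two borrowed lemmas. Section~\ref{digraph} turns a suitable generating set into an ORR, and Section~\ref{nonsol} finds such a set in every non-solvable group.

\section{Preliminaries}\label{prelim}

\begin{notation}
We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. The first two derived subgroups of $G$ are $G'$ and $G''$. A generating set is \emph{irredundant} if none of its proper subsets generates $G$; this is automatic if it has $d(G)$ elements. For $\Gamma=\Cay(G,S)$, we write $\Gamma[S]$ for the subdigraph induced on $S$, and $\Aut(\Gamma)_1$ for the stabilizer of the vertex $1$.
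\end{notation}

\begin{lemma}[Nowitz and Watkins~\cite{NW}]\label{fixed}
Let $\Gamma=\Cay(G,S)$. If $\Aut(\Gamma)_1$ fixes each element of some generating set for $G$, then $\Aut(\Gamma)=G$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices fixed by all of $\Aut(\Gamma)_1$. Take $x,y\in F$ and $\varphi\in\Aut(\Gamma)_1$. The automorphism $z\mapsto\varphi(zy)y^{-1}$ fixes $1$, so it fixes $x$; that is, $\varphi(xy)=xy$. Hence $F$ is a subgroup, and so $F=G$. Thus $\Aut(\Gamma)_1=1$, and $\Aut(\Gamma)=G$ because $G$ is transitive.
\end{proof}

\begin{lemma}\label{sign}
Let $a,b$ be elements of a group with $[a^2,b^2]\ne1$. Then $(ba^{-1})^2\ne1$ or $(b^{-1}a^{-1})^2\ne1$.
\end{lemma}

\begin{proof}
Otherwise $ba^{-1}b=a$ and $bab=a^{-1}$, whence $b^2ab^2=a$. Then $(b^2)^a=b^{-2}$, so $a^2$ commutes with $b^2$.
\end{proof}

\section{Generating sets with non-commuting squares}\label{digraph}

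The hypotheses of the next result make the out-neighbourhood of $1$ a directed path together with isolated vertices.

\begin{proposition}\label{path}
Let $a_1,\ldots,a_d$, with $d\ge2$, be distinct elements forming an irredundant generating set for a group $G$. Suppose that, for every $i\in\{1,\ldots,d-1\}$,
\begin{enumerate}
\item[(i)] $[a_i^2,a_{i+1}^2]\ne1$; and
\item[(ii)] $(a_{i+1}a_i^{-1})^2\ne1$.
\end{enumerate}
Let $S=\{a_1,\ldots,a_d,\,a_2a_1^{-1},\ldots,a_da_{d-1}^{-1}\}$. Then $|S|=2d-1$, every element of $S$ has order greater than $2$, and $\Gamma=\Cay(G,S)$ is an ORR.
\end{proposition}

\begin{proof}
By (i) and (ii), $s^2\ne1$ for every $s\in S$. In particular, $1\notin S$.

Give the word $a_i$ the \emph{support} $\{i\}$, and the word $a_{i+1}a_i^{-1}$ the support $\{i,i+1\}$. Suppose that an equation $u=v$, $uv=1$ or $uv=w$ holds in $G$, where the terms $u,v,w$ are among these $2d-1$ words. Then, counting repeated terms separately,
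\begin{equation}\label{twice}
\text{no index lies in the support of exactly one term.}
\end{equation}
Indeed, the corresponding generator would occur exactly once in the equation, and solving for it would contradict irredundancy.

Different words have different supports. So~\eqref{twice} shows that $u=v$ or $uv=1$ can hold only when $u$ and $v$ are the same word. This gives $|S|=2d-1$ and, as $u^2\ne1$, also $S\cap S^{-1}=\emptyset$.

Now let $(v,w)$ be an arc of $\Gamma[S]$, so that $uv=w$ for some $u\in S$. By~\eqref{twice}, the smallest and the largest index that occur each lie in at least two of the three supports. Some support therefore contains both, so they differ by at most $1$. Hence, for some $i\in\{1,\ldots,d-1\}$,
\[
u,v,w\in\{a,b,c\},\qquad\text{where } a=a_i,\quad b=a_{i+1},\quad c=ba^{-1}.
\]
Since $1\notin S$, we have $w\ne u$ and $w\ne v$. Any two of $a,b,c$ generate the non-abelian group $\langle a,b\rangle$, so $w\ne u^2$, and hence $u\ne v$. Thus $(u,v,w)$ is one of the six orderings of $a,b,c$. One of these gives the true equation $ca=b$. The other five are impossible:
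\[
\begin{array}{l|ccccc}
\text{equation} & ac=b & ba=c & ab=c & bc=a & cb=a\\
\hline
\text{consequence} & ab=ba & a^2=1 & a^b=a^{-1} & a^2=b^2 & c^2=1
\end{array}
\]
Each of the first four consequences implies $[a^2,b^2]=1$, against~(i), and the last contradicts~(ii).

The arcs of $\Gamma[S]$ are therefore exactly those of the directed path
\[
a_1\to a_2\to\cdots\to a_d.
\]
As $d\ge2$, every automorphism of $\Gamma[S]$ fixes each $a_i$. The group $\Aut(\Gamma)_1$ preserves the out-neighbourhood $S$ of $1$, so it too fixes each $a_i$. Now Lemma~\ref{fixed} gives $\Aut(\Gamma)=G$.
\end{proof}

\section{Non-solvable groups}\label{nonsol}

If $G=\langle H,g\rangle$ for a subgroup $H$, then also $G=\langle H,x\rangle$ for every $x$ in the double coset $HgH$. The next lemma shows that these replacements for $g$ offer a wide choice of squares.

\begin{lemma}\label{squares}
Let $H$ be a subgroup of $G$, and let $g\in G$ satisfy $G=\langle H,g\rangle$. Then the subgroup $M=\langle x^2\mid x\in HgH\rangle$ contains $G''$.
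\end{lemma}

\begin{proof}
Conjugation by $H$ preserves $HgH$, so $H$ normalizes $M$. Thus $L=MH$ is a subgroup and $M\unlhd L$. For $h\in H$, we have
\[
h^g=g^{-2}(gh)^2h^{-1}\in Mh^{-1}.
\]
Hence $H^g\le L$, and $h\mapsto Mh^g=Mh^{-1}$ is a homomorphism from $H$ onto $L/M$. This means that $M(hk)^{-1}=Mh^{-1}k^{-1}$ for all $h,k\in H$, so $L/M$ is abelian.

The subgroup $K=\langle H,H^g,g^2\rangle$ of $L$ contains $H$ and is normalized by $g$. So $K\unlhd G$, and $G/K$ is cyclic, generated by $gK$. Therefore $G'\le K\le L$, and $G''\le L'\le M$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $G$ be non-solvable and let $d=d(G)$. Then $G$ has a generating set $\{a_1,\ldots,a_d\}$, necessarily irredundant, such that every element of
\[
S=\{a_1,\ldots,a_d,\,a_2a_1^{-1},\ldots,a_da_{d-1}^{-1}\}
\]
has order greater than $2$ and $\Cay(G,S)$ is an ORR of out-valency $2d-1$.
\end{theorem}

\begin{proof}
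As $G$ is not cyclic, $d\ge2$. It suffices to find $d$ generators satisfying conditions (i) and (ii) of Proposition~\ref{path}.

Let $R$ be the largest solvable normal subgroup of $G$. Then $\overline G=G/R$ is non-trivial and has no non-trivial solvable normal subgroup. Let $C$ be the centralizer of $\overline G{}''$ in $\overline G$. This subgroup is normal in $\overline G$, and it is solvable because $C''\le C\cap\overline G{}''$ is abelian. So $C=1$; in other words,
\begin{equation}\label{central}
\text{no element of $G\setminus R$ centralizes $G''$ modulo $R$.}
\end{equation}

Start with any generating tuple $(a_1,\ldots,a_d)$ for $G$. For $i=1,\ldots,d$ in turn, we change the entry $a_i$, and no other, in such a way that afterwards $a_i^2\notin R$. At step $i$, let $H$ be the subgroup generated by the current entries $a_j$ with $j\ne i$. Let $t$ be any element of $G\setminus R$ if $i=1$, and let $t=a_{i-1}^2$ if $i>1$. In both cases $t\notin R$. By~\eqref{central} and Lemma~\ref{squares}, there is $x\in Ha_iH$ with
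\[
[t,x^2]\notin R.
\]
In particular $x^2\notin R$. Replace $a_i$ by $x$; the tuple still generates $G$. When $i>1$ we now have $[a_{i-1}^2,a_i^2]\ne1$, and later steps alter neither of these two entries. So (i) holds after step $d$.

Inverting an entry affects neither generation nor (i). For $i=1,\ldots,d-1$ in turn, Lemma~\ref{sign} lets us arrange that $(a_{i+1}a_i^{-1})^2\ne1$, by inverting $a_{i+1}$ if necessary. Then (ii) holds as well.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{mainthm} holds whenever $G''$ is not nilpotent, and so for some solvable groups too. In the proof, take $R$ maximal among the normal subgroups for which $(G/R)''$ is not nilpotent. Then $(\overline G/C)''\cong\overline G{}''/Z(\overline G{}'')$ is not nilpotent, so $C=1$ by maximality. The rest of the argument is unchanged.
\end{remark}

\end{document}
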